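\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}

\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\FV}{\mathrm{FV}}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\base}{\mathrm{base}}
\newcommand{\teich}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\A}{\mathcal A}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\begin{document}
\title[Isoperimetric inequalities for handlebody groups]{Isoperimetric
inequalities for handlebody groups in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the handlebody group of genus $g$ satisfies a polynomial
isoperimetric inequality for $k$-cycles whenever $k\geq 3g-3$, although its
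Dehn function is exponential for $g\geq 3$. For
$k\geq\lfloor 3g/2\rfloor-1$ we show that every $k$-cycle of volume $v$ has a
filling of volume at most $v^{C\log v}$.
\end{abstract}
\maketitle

\section{Introduction}

Let $V$ be a handlebody of genus $g\geq 2$ with boundary surface $S$. The
handlebody group $\Map(V)$ consists of those elements of the mapping class
group $\Map(S)$ which extend over $V$. It has a subgroup of finite index with
a finite classifying space \cite{Mc91}. Therefore it has a
\emph{homological isoperimetric function} $\FV^{k+1}$ for every $k\geq 1$,
which records the volume needed to fill an integral $k$-cycle of volume at
most $v$. The virtual cohomological dimension of $\Map(V)$ is $4g-5$
\cite{Hi03}, so the dimensions of interest are $1\leq k\leq 4g-6$.

For the mapping class group all of these functions are polynomially bounded,
since the group is automatic \cite{Mo95}; sharper estimates are due to
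Behrstock and Dru\c{t}u \cite{BD19}. These bounds do not pass to the
handlebody group. Hamenst\"adt and Hensel proved that $\Map(V)$ is
exponentially distorted in $\Map(S)$ \cite{HH12}, and that its Dehn function
is exponential for $g\geq 3$ \cite{HH21}. Genus $2$ is an exception, as in
this case the group acts geometrically on a $\mathrm{CAT}(0)$ cube complex
\cite{HH21}.

Andrew, Hensel, Hughes and Wade ask for the higher isoperimetric functions of
the handlebody groups, both homotopical and homological
\cite[Section~2.1]{AHHW25}. We show that the exponential behaviour of the
Dehn function disappears in high dimensions.

\begin{theorem*}
Let $V$ be a handlebody of genus $g\geq 2$. For every $k$ there is a number
$C>0$ such that the isoperimetric functions of $\Map(V)$ satisfy the following
for all $v\geq 2$.
\begin{enumerate}[i)]
\item If $k\geq 3g-3$, then $\FV^{k+1}(v)\leq v^{C}$.
\item If $k\geq\lfloor 3g/2\rfloor-1$, then $\FV^{k+1}(v)\leq v^{C\log v}$.
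\end{enumerate}
\end{theorem*}

For $k\geq 2$ the homotopical Dehn function $\delta^k$, which measures fillings
of $k$-spheres by balls, is dominated by $\FV^{k+1}$ (see \cite{ABDY13}). Hence
the same estimates hold for $\delta^k$.

To our knowledge these are the first subexponential bounds for $g\geq 3$ in
any dimension $k\leq 4g-6$. They rule out exponential growth in roughly five
eighths of these dimensions. They are not a complete answer to the question of
\cite{AHHW25}: we do not find the optimal exponents, we do not know whether the
logarithm in \textit{ii)} is needed, and we prove nothing for
$2\leq k<\lfloor 3g/2\rfloor-1$.

The two thresholds are the ranks of Teichm\"uller space for the Teichm\"uller
metric and for the Weil--Petersson metric. The idea of the proof is easiest to
describe for part \textit{i)}. We view a cycle of volume $v$ in the handlebody
group as a cycle in Teichm\"uller space. If its dimension is at least the rank,
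then it can be filled by polynomially many simplices of diameter $O(\log v)$
whose vertices lie on the cycle itself. We then use surgery of meridians to
show that a simplex of Teichm\"uller diameter $D$ with vertices in the
handlebody group can be realized in the handlebody group with volume
$e^{O(D)}$. The exponential and the logarithm cancel. Measuring $D$ in the
Teichm\"uller metric is essential here, since the word diameter of these
simplices need not be logarithmic.

This way of trading a logarithm against an exponential was used by Gersten and
Short for loops in subgroups of hyperbolic groups \cite{GS02}. The surgery is
classical (compare \cite{M86}). Surgery arguments give the upper bounds in
\cite{HH12} and \cite{HH21}, and Hatcher and Vogtmann used them to bound the
isoperimetric functions of $\Out(F_n)$ \cite{HV96}. Our estimate for
Teichm\"uller space rests on a cubical model due to Petyt \cite{P21}. It is
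closely related to the filling inequalities above the rank of Wenger
\cite{We11} and Peteranderl \cite{Pe26}.

The paper is organized as follows. Section~\ref{sec:chains} sets up notation
for chains. In Section~\ref{sec:cubes} we fill cycles in cube complexes within
a neighborhood of logarithmic size. Section~\ref{sec:markings} describes a
geometric model for the handlebody group, and Section~\ref{sec:surgery}
contains the surgery argument. The theorem is proved in
Section~\ref{sec:proof}. Two estimates for markings are deferred to the
Appendix.

\section{Chains and filling functions}\label{sec:chains}

All chains are finite and have integer coefficients. The \emph{mass} $|c|$ of a
chain $c$ is the sum of the absolute values of its coefficients. A $0$-chain is
called a cycle if its coefficients sum to zero, and chain maps are required to
preserve this sum. The letter $C$ denotes a constant which may change from line
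to line. It may depend on the ambient space, on the degrees and on previously
fixed constants, but never on the chain under consideration.

Let $G$ be a group which acts freely on a contractible CW complex $E$ with
finitely many orbits of cells in each dimension. Then $\FV^{k+1}(v)$ is the
least number $N$ such that every cellular $k$-cycle in $E$ of mass at most $v$
bounds a chain of mass at most $N$. The bounds in the main theorem do not depend
on the choice of $E$, apart from the value of $C$.

For a set $Y$, let $B_j(Y)$ be the free abelian group on the tuples
$(y_0,\ldots,y_j)$ of points of $Y$, with the usual boundary operator. The
\emph{vertices} of a chain are the entries of its tuples. If $Y$ is a metric
space, then $B^\rho(Y)$ is the subcomplex spanned by the tuples of diameter at
most $\rho$.

We use two standard constructions. The \emph{cone} over a cycle $z$ from a point
$y$ is obtained by inserting $y$ in front of each tuple. It has boundary $z$ and
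mass $|z|$. The \emph{prism} between two maps $f,f':Y\to Y'$ is given by
$$(y_0,\ldots,y_j)\mapsto\sum_{i=0}^j(-1)^i
\bigl(f(y_0),\ldots,f(y_i),f'(y_i),\ldots,f'(y_j)\bigr).$$
Applied to a $j$-cycle $z$, it yields a chain with boundary $f'(z)-f(z)$ and mass
at most $(j+1)|z|$.

\begin{lemma}\label{lem:local}
Let $Y$ be a metric space, and let $F:B^\rho(Y)\to B(Y)$ be a chain map defined
in degrees at most $k$. Suppose that the chains $F(\sigma)$, for $\sigma$ a
tuple, have uniformly bounded mass, and that their vertices are uniformly close
to $\sigma$. Then for every $k$-cycle $z$ in $B^\rho(Y)$, the cycle $z-F(z)$
bounds a chain in $B^C(Y)$ of mass at most $C|z|$ whose vertices are within
distance $C$ of the vertices of $z$.
\end{lemma}

\begin{proof}
Define $H(\sigma)$ by induction on the degree as the cone over the cycle
$\sigma-F(\sigma)-H(\partial\sigma)$ from the first entry of $\sigma$. By
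induction, $H(\sigma)$ has bounded mass and its vertices are uniformly close to
$\sigma$. The required chain is $H(z)$.
\end{proof}

The following reformulation of the filling problem is well known.

\begin{lemma}\label{lem:reduction}
Let $Y$ be a metric space which is quasi-isometric to $G$, and let $k\geq 1$.
There is a number $\rho$ with the following property. Suppose that for some
$\rho'$ and some increasing function $f$, every $k$-cycle in $B^\rho(Y)$ of mass
at most $v$ bounds a chain in $B^{\rho'}(Y)$ of mass at most $f(v)$. Then
$\FV^{k+1}(v)\leq Cf(Cv)+Cv$.
\end{lemma}

\begin{proof}
Using a quasi-isometry, a coarse inverse, and the prism between their
composition and the identity, we may assume that $Y=G$. Both $B(G)$ and the
cellular chain complex $C(E)$ are free resolutions of $\mathbb Z$. Hence there
are equivariant chain maps $\iota:C(E)\to B(G)$ and $\kappa:B(G)\to C(E)$, and
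an equivariant chain homotopy between $\kappa\iota$ and the identity. In each
degree, $C(E)$ and $B^{\rho'}(G)$ have finitely many orbits of basis elements.
Thus $\iota$, the homotopy and the restriction of $\kappa$ to $B^{\rho'}(G)$
increase mass at most by a constant factor, and $\iota$ maps $C_k(E)$ into
$B^\rho(G)$ for some $\rho$. To fill a cellular cycle $z$, fill $\iota(z)$, apply
$\kappa$, and correct by the homotopy.
\end{proof}

\section{Cycles in cube complexes}\label{sec:cubes}

The goal of this section is the following statement.

\begin{prop}\label{prop:log}
Let $X$ be a metric space which is quasi-isometric to a finite-dimensional
$\mathrm{CAT}(0)$ cube complex, and let $k\geq 1$. Suppose that no asymptotic cone
of $X$ contains a bi-Lipschitz copy of $[0,1]^{k+1}$. Then for every $\rho$ there
is a number $C$ with the following property. If $z$ is a $k$-cycle in $B^\rho(X)$
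with vertex set $Z$ and mass at most $v$, where $v\geq 2$, then $z$ bounds a chain
in $B^{C\log v}(Z)$ of mass at most $Cv^2$.
\end{prop}

As in Peteranderl's proof of the linear filling inequality \cite{Pe26}, the point
is to shrink a filling of the cycle by deforming it at one fixed large scale. We
give a direct combinatorial construction of such a deformation, which also
controls the support.

Let $Q$ be the cube complex in the proposition, let $D$ be its dimension, and put
$q=k+1$. We equip the vertex set of $Q$ with the edge path metric. Fix a base
vertex $o$. For hyperplanes $e,h$ write $e<h$ if $e$ separates $o$ from $h$, and
put ${\downarrow}h=\{e\mid e\leq h\}$. We identify a vertex with the finite set of
hyperplanes which separate it from $o$.

We recall the standard description of $Q$ in these terms. Every vertex is closed
downwards, and every subset of a vertex which is closed downwards is again a
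vertex. The distance between two vertices is the cardinality of their symmetric
difference. Two incomparable hyperplanes in a vertex cross, so an antichain in a
vertex has at most $D$ elements. By Dilworth's theorem, every subset of a vertex
is therefore a union of at most $D$ totally ordered sets.

A point of $Q$ is a function $x$ from the set of hyperplanes to $[0,1]$ whose
support is a vertex, and such that $x(e)=1$ whenever $e<h$ and $x(h)>0$. In
particular, if finitely many points of $Q$ have their supports in a common vertex,
then their pointwise maximum is a point of $Q$. A $j$-cube is given by a
\emph{bottom vertex} $y$ and a \emph{top vertex} $y^+=y\sqcup\{h_1,\ldots,h_j\}$,
where the $h_i$ are maximal in $y^+$.

\begin{lemma}\label{lem:antichains}
There are $\epsilon\in(0,1]$ and $C>0$ such that any set of $n$ hyperplanes which
lies in a vertex contains at most $Cn^{q-\epsilon}$ antichains with $q$ elements.
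\end{lemma}

\begin{proof}
A theorem of Erd\H{o}s \cite{E64} states that a $q$-uniform hypergraph on $n$
points has $O(n^{q-1/t^{q-1}})$ edges if it contains no complete $q$-partite
hypergraph with parts of size $t$. So if the lemma fails, then for every $t$ some
vertex contains disjoint sets $E_1,\ldots,E_q$ of size $t$ such that hyperplanes
in different sets are incomparable.

Take $t=ND$. Each $E_i$ contains a totally ordered set $E_i'$ with $N$ elements.
Let $h_i$ be its largest element, and put
$$y=\bigcup_{i\neq j}({\downarrow}h_i\cap{\downarrow}h_j).$$
The sets ${\downarrow}h_i\setminus y$ are pairwise disjoint, and the $i$-th one
contains $E_i'$. List each of them in an order compatible with $<$. The union of
$y$ with an initial segment of each list is closed downwards, and hence is a
vertex. This gives an isometric embedding of $\{0,\ldots,N\}^q$, with the
$\ell^1$-metric, into the vertex set of $Q$. As $N$ is arbitrary, some asymptotic
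cone of $X$ contains a bi-Lipschitz copy of $[0,1]^q$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:halving}
There is a number $C$ such that for every cellular $q$-chain $c$ in $Q$ there are
cellular $q$-chains $c'$ and $b$ with
$$|c'|\leq\tfrac12|c|,\qquad \partial c=\partial c'+\partial b,\qquad
|b|\leq C|\partial c|,$$
and such that $b$ is supported in the $C$-neighborhood of the support of
$\partial c$.
\end{lemma}

\begin{proof}
Let $m$ be a large integer, to be chosen independently of $c$. Suppose that some
hyperplanes have been declared \emph{selected}. For a hyperplane $h$, let $A_0(h)$
be the set of all $e$ for which there is a sequence $e=e_0<e_1<\cdots<e_m=h$. Put
$A(h)={\downarrow}h$ if $h$ is selected, and $A(h)=A_0(h)$ otherwise. In either
case $A(h)$ is a vertex. Choose a shortest edge path $\gamma_h:[0,1]\to Q$ from $o$
to $A(h)$, and define
$$\Psi:Q\to Q,\qquad \Psi(x)=\max_h\gamma_h(x(h)).$$
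All the points $\gamma_h(x(h))$ are supported in the support of $x$, so $\Psi$ is
well defined. It is continuous on each cube and preserves the pointwise order.
For a vertex $y$ we have $\Psi(y)=\bigcup_{h\in y}A(h)\subset y$.

Let $U(y)=y\setminus\bigcup_{h\in y}A_0(h)$. This set does not depend on the
selection, and it has no totally ordered subset with $m+1$ elements. Thus
\begin{equation}\label{eq:displacement}
y\setminus\Psi(y)\subset U(y),\qquad \#U(y)\leq mD.
\end{equation}

Let $\sigma$ be a $j$-cube with bottom vertex $y$ and top vertex
$y^+=y\sqcup\{h_1,\ldots,h_j\}$. In the coordinates $t_i=x(h_i)$, the restriction
of $\Psi$ to $\sigma$ is
$$\max\bigl\{\Psi(y),\gamma_{h_1}(t_1),\ldots,\gamma_{h_j}(t_j)\bigr\}.$$
Subdivide $\sigma$ into boxes on which each $\gamma_{h_i}$ is constant or runs
through a single edge, dual to a hyperplane $e_i$. Such a box is either mapped into
the $(j-1)$-skeleton, or homeomorphically onto a $j$-cube dual to
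$e_1,\ldots,e_j$. In the second case the $e_i$ form an antichain with $j$ elements
in $y^+\setminus\Psi(y)$. Different boxes give different tuples
$(e_1,\ldots,e_j)$. In particular $\Psi$ is cellular, and we write $\Psi_*$ for the
induced chain map. The set $y^+\setminus\Psi(y)$ has at most $(m+1)D$ elements. For
$j=q$, Lemma~\ref{lem:antichains} therefore gives
\begin{equation}\label{eq:volume}
|\Psi_*\sigma|\leq C_1m^{q-\epsilon},
\end{equation}
where $C_1$ depends neither on $m$ nor on the selection. Moreover,
$\Psi_*\sigma=0$ if $A(h_i)\subset\Psi(y)$ for some $i$.

Only finitely many hyperplanes separate $o$ from a vertex of a cube of $c$. Select
each of them independently with probability $p=m^{-1+\epsilon/(2q)}$. Let $\sigma$
be a $q$-cube of $c$, and suppose that $\Psi_*\sigma\neq0$. One possibility is that
all the $h_i$ are selected. This has probability $p^q$. Otherwise there are an index
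$i$ and a hyperplane $e\in A_0(h_i)\setminus\Psi(y)$. Since $e<h_i$, we have
$e\in y$, and so $e\in U(y)$ by (\ref{eq:displacement}). For each of the at most
$qmD$ pairs $(i,e)$ with $e\in A_0(h_i)\cap U(y)$, fix in advance a sequence
$e=e_0<\cdots<e_m=h_i$. The hyperplanes $e_0,\ldots,e_{m-1}$ lie in $y$. If
$e\notin\Psi(y)$, then none of them is selected. Together with (\ref{eq:volume}),
this shows that the expected value of $|\Psi_*\sigma|$ is at most
$$C_1m^{q-\epsilon}\bigl(p^q+qmD(1-p)^m\bigr)\leq
C_1m^{-\epsilon/2}+C_1qDm^{q+1}\exp\bigl(-m^{\epsilon/(2q)}\bigr).$$
Fix $m$ so large that the right hand side is at most $1/2$. Then for some selection
the chain $c'=\Psi_*c$ satisfies $|c'|\leq|c|/2$.

It remains to construct $b$. For any cube $\sigma$, let $I(\sigma)$ be the convex
subcomplex of all points $x$ with $\Psi(y)\leq x\leq y^+$. It is contractible, it
contains $\sigma$ and $\Psi(\sigma)$, and it has at most $3^{(m+1)D}$ cells. If
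$\tau$ is a face of $\sigma$, then $I(\tau)\subset I(\sigma)$. By induction on the
dimension, choose a chain $H(\sigma)$ of least mass in $I(\sigma)$ with boundary
$\sigma-\Psi_*\sigma-H(\partial\sigma)$. There are only finitely many isomorphism
types of complexes $I(\sigma)$, so these masses are uniformly bounded. The chain
$b=H(\partial c)$ has the required properties.
\end{proof}

\begin{lemma}\label{lem:cubical}
Every cellular $k$-cycle $z$ in $Q$ of mass at most $v$, where $v\geq2$, bounds a
chain of mass at most $Cv^2$ in the $C\log v$-neighborhood of its support.
\end{lemma}

\begin{proof}
We first find some filling of mass at most $kv^2$. For this we may treat the
components of the support separately, and so assume that the support is connected.
Then it meets at most $kv$ hyperplanes, and these are all the hyperplanes of its
cubical convex hull. Choose a base vertex in the hull and a maximal hyperplane $h$
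of the hull. Lowering the coordinate $x(h)$ to $0$ deforms the hull onto a convex
subcomplex with one hyperplane less. This does not increase the mass of $z$, and the
track of $z$ has mass at most $v$. After at most $kv$ such steps the cycle has
vanished.

Now let $c_0$ be a filling of $z$ of mass at most $kv^2$. Repeated application of
Lemma~\ref{lem:halving} gives chains $c_j,b_j$ with $|c_j|\leq2^{-j}|c_0|$ and
$\partial c_j=\partial c_{j+1}+\partial b_j$. Since masses are integers, $c_J=0$ for
some $J\leq C\log v$. Hence $z=\partial(b_0+\cdots+b_{J-1})$. We have
$|b_j|\leq C|c_j|$, so this filling has mass at most $Cv^2$. By induction, $b_j$ and
$\partial c_{j+1}$ are supported within distance $C(j+1)$ of the support of $z$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
Let $f$ be a quasi-isometry from $X$ to the vertex set of $Q$, with coarse inverse
$\bar f$. If $\sigma$ is a tuple in $B^\rho(X)$ of degree at most $k$, then the
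cubical convex hull of $f(\sigma)$ is contractible and has a bounded number of
cells. Filling inductively in these hulls, we extend $f$ to a chain map $F$ from
$B^\rho(X)$ to the cellular chains of $Q$, in degrees at most $k$, which sends each
tuple to a chain of bounded mass. Similarly, by taking cones we extend $\bar f$ to a
chain map $\bar F$ which sends each cube to a chain of bounded mass on the images of
its vertices.

Fill $F(z)$ by Lemma~\ref{lem:cubical} and apply $\bar F$ to the filling. Then add
the filling of $z-\bar FF(z)$ given by Lemma~\ref{lem:local}. The result is a filling
of $z$ in $B^C(X)$ of mass at most $Cv^2$, all of whose vertices are within distance
$C\log v$ of $Z$. Replace each vertex by a nearest point of $Z$. This does not change
$z$ or increase the mass, and the new tuples have diameter at most $C\log v$.
\end{proof}

\section{Meridian markings}\label{sec:markings}

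In this section we describe a geometric model for the handlebody group and relate it
to Teichm\"uller space. Curves are essential, simple and closed, and are considered
up to isotopy. Two curves are called disjoint if their geometric intersection number
vanishes.

By a \emph{marking} $\mu$ we mean a complete clean marking in the sense of
\cite{MM00}. It consists of a pants decomposition $\base(\mu)$ of $S$ and, for each
pants curve, a transversal which meets this curve minimally and misses the other
pants curves. Let $d_S$ be the distance in the marking graph. This graph is connected
and locally finite, and $\Map(S)$ acts on it with finite stabilizers and finitely
many orbits of vertices.

Let $\teich$ be the Teichm\"uller space of $S$, with Teichm\"uller metric $d_\teich$
and Weil--Petersson metric $d_\WP$. For every marking $\mu$ choose a hyperbolic
surface $X_\mu\in\teich$ on which $\mu$ has uniformly bounded total length. We take
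these points to be pairwise distinct. They lie in a fixed thick part of $\teich$.
Write $\ell_\mu$ for geodesic length on $X_\mu$, and put
$$w(\mu,\nu)=\exp d_\teich(X_\mu,X_\nu).$$
By the triangle inequality, $w$ is submultiplicative. By Choi and Rafi
\cite[Section~2]{CR07},
\begin{equation}\label{eq:CR}
w(\mu,\nu)\asymp\ell_\mu(\nu)\asymp i(\mu,\nu),
\end{equation}
where $i$ is the total intersection number and $\asymp$ denotes equality up to a
bounded factor. Distance in the marking graph is bounded linearly by the intersection
number \cite[Appendix]{HH12}, and hence
\begin{equation}\label{eq:HH}
d_S(\mu,\nu)\leq Cw(\mu,\nu).
\end{equation}

We need two results on the large-scale geometry of $\teich$. The first is due to
Petyt \cite{P21}. The second is due to Bowditch \cite{Bo16} for the Teichm\"uller
metric, and to Behrstock and Minsky \cite{BM08} for the Weil--Petersson metric (see
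also \cite{Bo20}).

\begin{theorem}\label{thm:teich}
\begin{enumerate}[i)]
\item Each of $(\teich,d_\teich)$ and $(\teich,d_\WP)$ is quasi-isometric to a
finite-dimensional $\mathrm{CAT}(0)$ cube complex.
\item A compact subset of an asymptotic cone of $(\teich,d_\teich)$ has topological
dimension at most $3g-3$. For $(\teich,d_\WP)$ this dimension is at most
$\lfloor3g/2\rfloor-1$.
\end{enumerate}
\end{theorem}

A \emph{meridian} is a curve on $S$ which bounds a disk in $V$. By Dehn's lemma, this
is the same as a curve which is null-homotopic in $V$.

\begin{defi}
A \emph{simple system} is a set $\Delta$ of pairwise disjoint meridians such that all
components of $S\setminus\Delta$ are planar. A \emph{meridian marking} is a marking
whose base consists of meridians. We denote the set of meridian markings by $\M$, and
the set of markings whose base contains $\Delta$ by $\M(\Delta)$.
\end{defi}

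A set of disjoint meridians is simple exactly if it spans a subspace of dimension $g$
in $H_1(S;\mathbb Q)$. The fundamental group of a planar surface is normally generated
by its boundary curves. Thus every curve disjoint from a simple system $\Delta$ is a
meridian, and $\M(\Delta)\subset\M$.

A mapping class which takes one meridian marking to another extends over the disks
bounded by the base curves, and then over the complementary balls. Therefore $\Map(V)$
acts on $\M$ with finitely many orbits and finite stabilizers. Join two points of $\M$
by an edge if their $d_S$-distance is at most a constant $K$. Since $\Map(V)$ is
finitely generated, this locally finite graph is connected for large $K$. Its path
metric $d_V$ is then quasi-isometric to the word metric of $\Map(V)$, and
$d_S\leq Kd_V$. The complexes $B^\rho(\M)$ are always formed with respect to $d_V$.

There are only finitely many orbits of pairs $\mu,\nu\in\M$ with a given bound on
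$d_V(\mu,\nu)$ or on $w(\mu,\nu)$. In particular, each of these two quantities is
bounded in terms of the other.

By the Masur--Minsky distance formula, $(\M(\Delta),d_S)$ is uniformly quasi-isometric
to the product of the marking graphs of the components of $S\setminus\Delta$ with one
line for each curve of $\Delta$ (see \cite[Section~2]{BM08}). This product is a
geodesic space. Taking $K$ sufficiently large, we obtain from this and from
(\ref{eq:HH}) that
\begin{equation}\label{eq:region}
d_V(\mu,\nu)\leq Cd_S(\mu,\nu)\leq Cw(\mu,\nu)
\end{equation}
for all simple systems $\Delta$ and all $\mu,\nu\in\M(\Delta)$.

\begin{lemma}\label{lem:combing}
For all $j\geq0$ and $\rho>0$ there is a number $C$ with the following property. Let
$\Delta$ be a simple system, let $\mu_0\in\M(\Delta)$, and let $z$ be a $j$-cycle in
$B^\rho(\M(\Delta))$ whose vertices are within $d_V$-distance $R\geq1$ of $\mu_0$. Then
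$z$ bounds a chain in $B^C(\M(\Delta))$ of mass at most $CR|z|$ whose vertices are
within $d_V$-distance $CR$ of $\mu_0$.
\end{lemma}

\begin{proof}
Mapping class groups are automatic \cite{Mo95}. By the product description above,
$(\M(\Delta),d_V)$ therefore has a synchronous combing by quasi-geodesics starting at
$\mu_0$, with uniform constants. Running the combing backwards gives maps
$f_0,\ldots,f_T$ from the $R$-ball about $\mu_0$ in $\M(\Delta)$ to the $CR$-ball, with
$T\leq CR$, such that $f_0$ is the identity, $f_T$ is constant, and
$$d_V(f_s(\mu),f_t(\nu))\leq C(d_V(\mu,\nu)+1)\quad\text{for }|s-t|\leq1.$$
The prisms on $z$ between consecutive maps, together with a cone over $f_T(z)$, form
the required filling.
\end{proof}

\section{Surgery of cycles}\label{sec:surgery}

For a tuple $\sigma=(\mu_0,\ldots,\mu_j)$ in $\M$ put
$w(\sigma)=2\max_{a,b}w(\mu_a,\mu_b)$. In this section we show that every tuple can be
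subdivided into small ones at a cost which is polynomial in $w(\sigma)$.

\begin{prop}\label{prop:subdivision}
For every $n$ there are a number $C$ and a chain map $\Lambda:B(\M)\to B^C(\M)$, defined
in degrees at most $n$, such that $|\Lambda(\sigma)|\leq w(\sigma)^C$ for every tuple
$\sigma$. The $d_V$-distance from $\sigma$ to any vertex of $\Lambda(\sigma)$ is bounded
in terms of $w(\sigma)$.
\end{prop}

We begin with a version of disk surgery which applies to a whole collection of meridians
at once. The meridians in the collection are allowed to intersect.

\begin{lemma}\label{lem:wave}
Let $\mu_0\in\M$ and $P=\base(\mu_0)$. Let $\A$ be a finite set of meridians which is not
contained in $P$. Then there are $\alpha\in\A$ and meridians $\alpha_1,\alpha_2$ with the
following properties.
\begin{enumerate}[i)]
\item The curves $\alpha,\alpha_1,\alpha_2$ are pairwise disjoint, and
$[\alpha]=[\alpha_1]+[\alpha_2]$ in $H_1(S)$ for suitable orientations.
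\item Every curve in $\A$ which is disjoint from $\alpha$ is disjoint from $\alpha_1$ and
$\alpha_2$.
\item $i(\alpha_1,P)+i(\alpha_2,P)\leq i(\alpha,P)-2$.
\item $\ell_{\mu_0}(\alpha_a)\leq\ell_{\mu_0}(\alpha)+\ell_{\mu_0}(P)$ for $a=1,2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Realize all curves as geodesics on $X_{\mu_0}$. Some $\beta\in P$ crosses a curve of $\A$.
Parametrize $\beta$ by $[0,1]$, starting at a point where it does not cross any curve of
$\A$. Let $\widetilde V$ be the universal cover of $V$. A meridian lifts to closed curves
in $\partial\widetilde V$. Each of these separates $\partial\widetilde V$, because it bounds
a properly embedded disk in the simply connected manifold $\widetilde V$.

Let $\tilde\beta$ be a lift of $\beta$. As it is closed, it crosses every lift of a curve of
$\A$ an even number of times. So there are $0<s<t<1$ such that $\tilde\beta$ crosses the same
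lift $\tilde\alpha$ of some $\alpha\in\A$ at the times $s$ and $t$. Choose these data with $t$
minimal, and put $\omega=\beta[s,t]$.

We claim that the interior of $\omega$ misses $\alpha$ and every curve of $\A$ which is
disjoint from $\alpha$. Otherwise $\tilde\beta$ crosses a lift $\tilde\alpha'$ of such a curve
at a time in $(s,t)$. By minimality of $t$ we have $\tilde\alpha'\neq\tilde\alpha$. Then
$\tilde\alpha$ lies on one side of $\tilde\alpha'$, and so $\tilde\beta$ crosses
$\tilde\alpha'$ twice during $(s,t)$. This again contradicts minimality and proves the claim.
Since $\tilde\alpha$ separates, it also follows that $\omega$ approaches $\alpha$ from the same
side at both ends.

A regular neighborhood of $\alpha\cup\omega$ is thus a sphere with three holes. One of its
boundary curves is parallel to $\alpha$. Let $\alpha_1,\alpha_2$ be the other two. Each is
homotopic to the union of $\omega$ with a subarc of $\alpha$. This loop lifts to a closed loop
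in $\widetilde V$, so it is null-homotopic in $V$. It is essential in $S$, because geodesics do
not form bigons. Hence $\alpha_1$ and $\alpha_2$ are meridians.

Properties \textit{i)}, \textit{ii)} and \textit{iv)} follow from the construction. If the
neighborhood is thin, then $\alpha_1\cup\alpha_2$ meets $P$ once for each point of
$\alpha\cap P$ other than the two endpoints of $\omega$, and nowhere else. This gives
\textit{iii)}.
\end{proof}

\begin{defi}
A tuple of simple systems is \emph{admissible} if the curves common to all its entries form a
simple system. A tuple $\sigma$ of meridian markings is admissible if the tuple of their bases
is. In both cases we denote the common simple system by $\Delta(\sigma)$. A chain is admissible
if all its tuples are.
\end{defi}

Faces of admissible tuples are admissible, so the admissible chains form a chain complex.

\begin{lemma}\label{lem:admissible}
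For every $j\geq0$ there is a number $C$ with the following property. Let $\mu_0\in\M$, and let
$z$ be an admissible $j$-cycle in $B(\M)$ whose vertices $\mu$ satisfy $w(\mu_0,\mu)\leq M$. Then
$z$ bounds an admissible chain of mass at most $CM|z|^2$ whose vertices $\nu$ satisfy
$w(\mu_0,\nu)\leq CM$.
\end{lemma}

\begin{proof}
Write $P=\base(\mu_0)$ and $\ell=\ell_{\mu_0}$. We first fill the cycle $z'=\base(z)$ by
admissible tuples of simple systems. Let $\A$ be the set of curves which occur in $z'$. It has at
most $C|z|$ elements. By (\ref{eq:CR}) these curves have length at most $CM$, and their
intersection number with $P$ is at most $CM$.

Suppose that $\A\not\subset P$, and let $\alpha,\alpha_1,\alpha_2$ be given by
Lemma~\ref{lem:wave}. For a simple system $\Delta\subset\A$ containing $\alpha$, put
$$f^+(\Delta)=\Delta\cup\{\alpha_1,\alpha_2\},\qquad
f(\Delta)=(\Delta\setminus\{\alpha\})\cup\{\alpha_1,\alpha_2\}.$$
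If $\alpha\notin\Delta$, put $f^+(\Delta)=f(\Delta)=\Delta$. By properties \textit{i)} and
\textit{ii)} these sets consist of disjoint meridians, and their span in homology contains the
span of $\Delta$. So they are simple systems. Both maps preserve inclusions, and $f^+(\Delta)$
contains both $\Delta$ and $f(\Delta)$.

Let $\sigma$ be a tuple of $z'$. All systems in the prism on $\sigma$ between the identity and
$f^+$ contain $\Delta(\sigma)$. All systems in the prism between $f^+$ and $f$ contain
$f(\Delta(\sigma))$. Thus $f(z')$ is an admissible cycle of mass at most $|z|$, and $z'-f(z')$
bounds an admissible chain of mass at most $2(j+1)|z|$.

Replace $z'$ by $f(z')$ and $\A$ by $(\A\setminus\{\alpha\})\cup\{\alpha_1,\alpha_2\}$, and
repeat. By property \textit{iii)}, the sum of $i(\gamma,P)$ over $\gamma\in\A$ decreases at each
step. Hence $\A\subset P$ after at most $CM|z|$ steps. At that point the cone from $P$ over the
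remaining cycle is admissible. Altogether we have filled $\base(z)$ by an admissible chain $c$ of
mass at most $CM|z|^2$.

By properties \textit{iii)} and \textit{iv)}, the quantity $\ell(\gamma)+\ell(P)\,i(\gamma,P)$ is
no larger for $\gamma=\alpha_1$ or $\gamma=\alpha_2$ than it is for $\gamma=\alpha$. Consequently
all curves occurring in $c$ have length at most $CM$. Using Lemma~\ref{lem:completion}, choose for
every vertex $\Delta$ of $c$ or of $\base(z)$, and for the base $\Delta$ of every vertex of $z$, a
marking $u(\Delta)\in\M(\Delta)$ of length at most $CM$. Then $w(\mu_0,u(\Delta))\leq CM$ by
(\ref{eq:CR}).

The chain $u(c)$ is an admissible filling of $u(\base(z))$. Since $u\circ\base$ does not change the
base of a marking, the prism on $z$ between the identity and $u\circ\base$ is admissible as well.
These two chains together give the desired filling.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:subdivision}]
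We construct $\Lambda$ as a composition $\Theta\Phi$. Both maps are the identity in degree $0$ and
are defined by induction on the degree. The constants are allowed to grow at each of the $n$ steps.

The map $\Phi$ sends an arbitrary tuple $\sigma=(\mu_0,\ldots,\mu_j)$ to an admissible chain of mass
at most $w(\sigma)^C$, whose vertices $\nu$ satisfy $w(\mu_0,\nu)\leq w(\sigma)^C$. Suppose that it
has been defined in degrees less than $j$. Then $\Phi(\partial\sigma)$ is an admissible cycle which
satisfies bounds of the same form, since $w$ is submultiplicative. Let $\Phi(\sigma)$ be its filling
from Lemma~\ref{lem:admissible}.

The map $\Theta$ sends an admissible tuple $\tau=(\nu_0,\ldots,\nu_j)$ to a chain in
$B^C(\M(\Delta(\tau)))$ of mass at most $w(\tau)^C$, whose vertices are within $d_V$-distance
$w(\tau)^C$ of $\nu_0$. Suppose that it has been defined in degrees less than $j$. If $\tau'$ is a
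face of $\tau$, then $\Delta(\tau')\supset\Delta(\tau)$ and hence
$\M(\Delta(\tau'))\subset\M(\Delta(\tau))$. By (\ref{eq:region}), the $d_V$-diameter of $\tau$ is at
most $Cw(\tau)$. Thus Lemma~\ref{lem:combing} applies to the cycle $\Theta(\partial\tau)$ with
$R=w(\tau)^C$. Let $\Theta(\tau)$ be the resulting filling.

Every tuple $\tau$ of $\Phi(\sigma)$ satisfies $w(\tau)\leq w(\sigma)^C$. This gives the bound for
the mass of $\Lambda(\sigma)$. The last assertion of the proposition follows since $d_V$ is bounded
in terms of $w$.
\end{proof}

\section{The isoperimetric inequalities}\label{sec:proof}

We can now combine Propositions~\ref{prop:log} and~\ref{prop:subdivision}.

\begin{proof}[Proof of the main theorem]
Let $\rho$ be given by Lemma~\ref{lem:reduction} for $Y=(\M,d_V)$, and let $z$ be a $k$-cycle in
$B^\rho(\M)$ of mass at most $v$. It suffices to fill $z$ in $B^C(\M)$ with the asserted bound on the
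mass.

Join two vertices of $z$ if their distance is at most $\rho$. Each tuple of $z$ lies in one component
of the resulting graph, so $z$ is a sum of at most $v$ cycles, one for each component. We may
therefore assume that the graph is connected. Then the vertex set $Z$ of $z$ satisfies
\begin{equation}\label{eq:diameter}
d_S(\mu,\nu)\leq Kd_V(\mu,\nu)\leq Cv\qquad\text{for all }\mu,\nu\in Z.
\end{equation}

Let $d=d_\teich$ in case \textit{i)} and $d=d_\WP$ in case \textit{ii)}. The injection
$\mu\mapsto X_\mu$ sends the tuples of $z$ to tuples of uniformly bounded diameter in $(\teich,d)$. By
Theorem~\ref{thm:teich} and the assumption on $k$, Proposition~\ref{prop:log} applies to $(\teich,d)$.
We obtain a chain $c\in B_{k+1}(Z)$ with
$$\partial c=z,\qquad |c|\leq Cv^2,$$
such that $d(X_\mu,X_\nu)\leq C\log v$ whenever $\mu$ and $\nu$ belong to the same tuple of $c$.

In case \textit{i)}, this says that $w(\sigma)\leq v^C$ for every tuple $\sigma$ of $c$. In case
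\textit{ii)}, Lemma~\ref{lem:WP} and (\ref{eq:diameter}) show that
$d_\teich(X_\mu,X_\nu)\leq C(\log v)^2$ for $\mu,\nu$ in the same tuple. Hence
$w(\sigma)\leq v^{C\log v}$.

Let $\Lambda$ be the chain map of Proposition~\ref{prop:subdivision} for $n=k+1$. Then $\Lambda(c)$ is
a filling of $\Lambda(z)$ in $B^C(\M)$. Its mass is at most $v^C$ in case \textit{i)}, and at most
$v^{C\log v}$ in case \textit{ii)}. Finally, $w$ is bounded on the tuples of $B^\rho(\M)$, so the
restriction of $\Lambda$ to this subcomplex satisfies the hypotheses of Lemma~\ref{lem:local}. Thus
$z-\Lambda(z)$ bounds a chain in $B^C(\M)$ of mass at most $Cv$. Adding the two fillings proves the
theorem.
\end{proof}

\appendix
\section{Two estimates for markings}

The following two lemmas are consequences of standard facts. We include proofs in the form in which we
use them.

\begin{lemma}\label{lem:completion}
Let $\mu_0$ be a marking, and let $\Delta$ be a nonempty multicurve with $\ell_{\mu_0}(\Delta)\leq L$,
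where $L\geq1$. Then there is a marking $\mu$ with $\Delta\subset\base(\mu)$ and
$\ell_{\mu_0}(\mu)\leq CL$.
\end{lemma}

\begin{proof}
The surface $X_{\mu_0}$ lies in a fixed thick part. Hence its diameter is bounded above and the lengths
of its closed geodesics are bounded below. Cut it along the geodesic representative of $\Delta$, and
suppose that some component $W$ is not a pair of pants. Enlarge a collar of $\partial W$ until it first
touches itself. This yields an essential simple arc in $W$ of uniformly bounded length. Consider a
regular neighborhood of this arc and of the boundary components which it meets. As $W$ is not a pair of
pants, one boundary curve of this neighborhood is essential and not peripheral in $W$. Its length is at
most $CL$. We add it to $\Delta$. After at most $3g-3$ steps we have a pants decomposition of length at
most $CL$.

By the formula for right-angled hexagons, the perpendicular between two boundary curves of one of these
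pairs of pants has length at most $CL$. The same is then true for the shortest essential simple arc from
a boundary curve to itself. A transversal to a pants curve $\gamma$ can be assembled from one or two such
arcs and at most two subarcs of $\gamma$. So it has length at most $CL$ as well.
\end{proof}

\begin{lemma}\label{lem:WP}
For any two markings $\mu,\nu$ we have
$$d_\teich(X_\mu,X_\nu)\leq C\bigl(1+d_\WP(X_\mu,X_\nu)\bigr)\log\bigl(2+d_S(\mu,\nu)\bigr).$$
\end{lemma}

\begin{proof}
Put $N=2+d_S(\mu,\nu)$, and let $p$ be the distance between $\base(\mu)$ and $\base(\nu)$ in the pants
graph. By Brock's theorem \cite{Br03}, $p\leq C(1+d_\WP(X_\mu,X_\nu))$.

A resolution of a hierarchy from $\mu$ to $\nu$ gives a sequence of at most $CN$ markings in which
consecutive terms have uniformly bounded distance \cite[Sections~5 and~6]{MM00}. The base changes only at
moves along non-annular geodesics of the hierarchy. The total length of these geodesics is at most
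$C(1+p)$ by \cite[Section~8]{MM00}. Hence the sequence falls into at most $C(1+p)$ blocks, on each of
which the base is constant.

The first and the last marking of a block differ by twists and half-twists of the transversals about the
base curves. Since annular projections are coarsely Lipschitz, the exponents are at most $CN$. So the
intersection number of these two markings is at most $CN$. By (\ref{eq:CR}), the corresponding surfaces
have Teichm\"uller distance at most $C\log N$. The step from one block to the next has bounded
Teichm\"uller length. Summing over the blocks gives the lemma.
\end{proof}

\end{document}
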